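\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{THEOREM A}
\newtheorem*{thmB}{THEOREM B}
\newtheorem*{thmC}{THEOREM C}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CB}{\mathbf{C}}
\newcommand{\NB}{\mathbf{N}}
\newcommand{\ZB}{\mathbf{Z}}
\newcommand{\OB}{\mathbf{O}}
\newcommand{\FB}{\mathbf{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tN}{\widetilde{N}}

\begin{document}

\title[Commutators and Centers of Sylow Subgroups]{Commutators and Centers of Sylow Subgroups: Short Proofs}
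\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Navarro and Sambale showed that each of the conditions $|P:P'|=p^2$ and $|P:\ZB(P)|=p^2$ on a Sylow $p$-subgroup $P$ is visible in the character table of a finite group. We give short proofs of both theorems, for all primes.
\end{abstract}

\maketitle

\section{Introduction}

How much does the character table of a finite group know about a Sylow $p$-subgroup $P$? This is Problem~12 on Brauer's list \cite{B}. Kimmerle and Sandling \cite{KS} proved that the table recognizes whether $P$ is abelian. For non-abelian $P$, both $|P:P'|$ and $|P:\ZB(P)|$ are at least $p^2$, so the next question is whether equality can be recognized. Navarro, Sambale and Tiep \cite{NST} did this for $|P:P'|$ when $p=2$, and Navarro and Sambale \cite{NS} then obtained the two theorems below. The purpose of this paper is to prove them in a simpler way.

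\begin{thmA}
Suppose that the finite groups $G$ and $\tG$ have equal character tables, and let $P$ and $\tP$ be Sylow $p$-subgroups of them. If $|P:P'|=p^2$, then $|\tP:\tP'|=p^2$.
\end{thmA}

\begin{thmB}
In the same situation, if $|P:\ZB(P)|=p^2$, then $|\tP:\ZB(\tP)|=p^2$.
\end{thmB}

Most of the work on Theorem~A in \cite{NS} concerns almost simple groups. Linear and unitary groups are handled there by computing commutator subgroups and the fusion of unipotent classes. Types $D_4$ and $E_6$ are handled with Lusztig's parametrization of characters, and the prime $2$ is quoted from \cite{NST}. For groups which are not almost simple, on the other hand, \cite[Theorem~3.2]{NS} provides a very simple test: one looks for a $p$-element whose centralizer has $p$-part $p^2$. Our main observation is that this test also settles every almost simple case in which $P$ is not already determined by the socle and $|G|$.

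\begin{thmC}
Let $G$ be a finite group with Sylow $p$-subgroup $P$ and a unique minimal normal subgroup $N$, and suppose that $|G:N|_p=p$. If $N$ is non-abelian simple, suppose also that $\Out(N)$ has non-cyclic Sylow $p$-subgroups. Then $|P:P'|=p^2$ holds exactly when $|\CB_G(x)|_p=p^2$ for some $p$-element $x\in G$.
\end{thmC}

The proof treats types $A$, $D_4$ and $E_6$ together and uses no characters of groups of Lie type. The last two types turn out never to have $|P:P'|=p^2$, and in type $A$ we write $x$ down. A related result is due to Moret\'o and Sambale \cite[Section~3]{MS}. Using fusion systems, they find such an element when $P$ is already known to have maximal class and $G$ has a suitable normal subgroup. We do not use it.

\medskip
Theorem~B is derived in \cite{NS} from a classification of the groups in question. This requires the simple groups with Sylow $2$-subgroups of class $2$, the simple groups with a strongly closed $p$-subgroup, and the recognition of the generalized Fitting subgroup from the character table. We need none of these. If $\OB_{p'}(G)=1$, a short argument leaves three possibilities (Theorem~\ref{three}), and each of them is carried from $G$ to $\tG$ by an elementary lemma. The finer structural description in \cite[Theorem~7.5]{NS} is not recovered.

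\medskip
Our proofs still rest on the classification of finite simple groups. It enters through the results of Kimmerle and Sandling stated in Theorem~\ref{KS} and through the known structure of $\Out(S)$ for simple $S$. Both are also used in \cite{NS}. No result of \cite{NS} is assumed, but we keep its reduction of Theorem~A by Tate's theorem, and we point out the other borrowed ideas where they occur.

\section{Preliminaries on \texorpdfstring{$p$}{p}-Groups}

All the facts in this section are standard.

\begin{lem}\label{pgroups}
Let $P$ be a finite $p$-group.
\begin{enumerate}[\upshape(i)]
\item If $x\in P$, then $|P:P'|\le|\CB_P(x)|$. If $|P|\ge p^2$, then $|P:P'|\ge p^2$.
\item Let $Q$ be an abelian subgroup of index $p$ and $x\in P\setminus Q$. Then $|P:P'|=|\CB_P(x)|=p|\CB_Q(x)|$. If $P'\ne1$, then $|P:\ZB(P)|=p|P'|$.
\item Let $|P:\ZB(P)|=p^2$. Then $|P'|=p$, and every non-abelian $U\le P$ satisfies $P=U\ZB(P)$, $U'=P'$ and $\CB_P(U)=\ZB(P)$.
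\item If $|P'|=p$, then $\psi(1)^2=|P:\ZB(P)|$ for all non-linear $\psi\in\Irr(P)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The class of $x$ lies in $xP'$, and groups of order $p^2$ are abelian.

(ii) The endomorphism $y\mapsto[y,x]$ of $Q$ has kernel $\CB_Q(x)$ and image $P'$. Also $\CB_P(x)=\langle x\rangle\CB_Q(x)$, and $\ZB(P)=\CB_Q(x)$ if $P'\ne1$.

(iii) Apply (ii) to a maximal subgroup containing $\ZB(P)$ to get $|P'|=p$. The rest follows since $U\ZB(P)/\ZB(P)$ is not cyclic.

(iv) Each $x\notin\ZB(P)$ is conjugate to $xz$ for some $1\ne z\in P'\le\ZB(P)$. As $z\notin\ker\psi$, this gives $\psi(x)=0$. Now use $[\psi,\psi]=1$.
\end{proof}

From now on, $G$ is a finite group and $P$ is a Sylow $p$-subgroup of $G$.

\begin{cor}\label{abelian}
Let $N\unlhd G$ have abelian Sylow $p$-subgroups, with $|G:N|_p=p$. Then $|\CB_G(x)|_p=|P:P'|$ for every $p$-element $x\in G\setminus N$.
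\end{cor}

\begin{proof}
After conjugation, $x\in P$ and $\CB_P(x)$ is a Sylow $p$-subgroup of $\CB_G(x)$. Apply Lemma~\ref{pgroups}(ii) with $Q=P\cap N$.
\end{proof}

We also quote \cite[Satz~IV.4.7, Satz~IV.2.2, Satz~III.11.9]{H}.

\begin{lem}\label{classical}\hfill
\begin{enumerate}[\upshape(i)]
\item {\upshape(Tate)} If $N\unlhd G$ and $P\cap N\le\Phi(P)$, then $N$ has a normal $p$-complement.
\item If $G$ is perfect, then $P\cap\ZB(G)\le P'$.
\item {\upshape(Taussky)} A non-abelian $2$-group whose commutator subgroup has index $4$ has a cyclic subgroup of index $2$.
\end{enumerate}
\end{lem}

\section{Character Tables}

Let $G$ and $\tG$ have equal character tables, and let $\tP$ be a Sylow $p$-subgroup of $\tG$. Corresponding classes have equal centralizer orders, and classes of $p$-elements correspond to classes of $p$-elements by a theorem of Higman \cite[Corollary~7.18]{N}. Taking intersections of kernels yields a bijection $N\mapsto\tN$ between normal subgroups which preserves orders and inclusions. The groups $G/N$ and $\tG/\tN$ again have equal tables, compatibly with the natural maps on classes.

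The next theorem is from \cite{KS}. Part (i) is contained in Theorem~5 there (see also \cite{KLST}), part (ii) is the answer to Brauer's question, and part (iii) is Theorem~2.1 there.

\begin{thm}[Kimmerle--Sandling]\label{KS}\hfill
\begin{enumerate}[\upshape(i)]
\item If $N$ is a minimal normal subgroup of $G$, then $N\cong\tN$.
\item If $P$ is abelian, then so is $\tP$.
\item If $P$ is abelian and $\OB_{p'}(G)=1$, then $\OB^{p'}(G)$ is a direct product of an abelian $p$-group and non-abelian simple groups.
\end{enumerate}
\end{thm}

For $1\ne N\unlhd G$, put
\[d(G,N)=\min\{\chi(1)_p:\ \chi\in\Irr(G),\ N\not\le\ker\chi\}.\]
Clearly $d(G,N)=d(\tG,\tN)$. The following lemma serves for both Theorems~A and~B. Its last assertion, and the idea of the proof, appear in \cite[Theorem~6.1]{NS}, which builds on a theorem of Berkovich.

\begin{lem}\label{degree}
If $N\ne1$ is a normal $p$-subgroup of $G$, then $d(G,N)=d(P,N)$. In particular, $N\le P'$ if and only if $d(G,N)>1$.
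\end{lem}

\begin{proof}
Let $\chi\in\Irr(G)$ with $N\not\le\ker\chi$. By Clifford's theorem, no irreducible constituent of $\chi_P$ has $N$ in its kernel. Hence $d(P,N)$ divides $\chi(1)$. Conversely, let $\psi\in\Irr(P)$ with $N\not\le\ker\psi$. By Frobenius reciprocity, no irreducible constituent of $\psi^G$ has $N$ in its kernel. Hence $d(G,N)$ divides $|G:P|\psi(1)$, and so it divides $\psi(1)$.
\end{proof}

\section{Theorem C and Almost Simple Groups}

We begin with the only argument in the paper that involves groups of Lie type. We use \cite[Chapters~1 and~2]{GLS} for their basic properties, and write $\eps=1$ for untwisted and $\eps=-1$ for twisted groups. In type $A$, the description of the Sylow subgroup goes back to Weir \cite{W}, and the reduction to $n=p$ is also made in \cite[Lemma~5.1]{NS}.

\begin{lem}\label{lie}
Let $p>2$, and let $S$ be a non-abelian simple group such that $\Out(S)$ has non-cyclic Sylow $p$-subgroups. Let $S\le G\le\Aut(S)$ with $|G:S|_p=p$. If $|P:P'|=p^2$, then $S\cong\PSL^\eps(p,q)$ for some $q$, and $|\CB_G(x)|_p\le p^2$ for some $x\in P$.
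\end{lem}

\begin{proof}
By the structure of $\Out(S)$ (see \cite[Theorem~2.5.12]{GLS}), there is a prime power $q=q_0^p$ such that one of the following holds:
\begin{itemize}
\item $S=\PSL^\eps(n,q)$ and $p$ divides $\gcd(n,q-\eps)$;
\item $S=E_6^\eps(q)$ and $p=3$ divides $q-\eps$;
\item $S=D_4(q)$ and $p=3$.
\end{itemize}
Let $Q=P\cap S$. If $S=D_4(q)$ and $3\mid q$, then $Q$ maps onto the direct product of the four simple root groups, which has rank at least $12$. This is impossible, since a subgroup of index $3$ in the $2$-generator group $P$ has a generating set of size $4$. So in type $D_4$, too, we can choose $\eps=\pm1$ with $p\mid q-\eps$.

Put $m=\eps q_0$ and $p^a=(q-\eps)_p$. Then $m\equiv m^p=\eps q\equiv1\pmod p$. Since $p$ is odd, we have
\begin{equation}\label{lte}
(k^d-1)_p=(k-1)_p\,d_p\qquad\text{if } 1\ne k\equiv1\!\!\pmod p\text{ and }d\ge1.
\end{equation}
In particular, $m$ has multiplicative order $p$ modulo $p^a$.

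\smallskip
\textbf{Step 1:} \emph{A description of $P$.}
Let $\mathcal G$ be the adjoint algebraic group underlying $S$, with maximal torus $T$, Weyl group $W$ and root elements $x_\alpha(c)$. Let $\delta$ be the endomorphism of $\mathcal G$ given by
\[x_\alpha(c)\mapsto x_{\eps\alpha}(\eps c^{q_0})\qquad(\pm\alpha\text{ simple}).\]
It acts on $T$ as the $m$-th power map. Let $\tau$ be the standard triality automorphism in type $D_4$, and let $\tau=1$ otherwise. Then $\tau$ commutes with $\delta$. Since $-1\in W$ in type $D_4$ but not in the other two types, the Lang--Steinberg theorem shows that $\delta$ is conjugate to the standard Steinberg endomorphism defining the group of the same type as $S$ over $q_0$. We may therefore identify the fixed point group $\hat S$ of $\delta^p$ with the group of inner-diagonal automorphisms of $S$. Then $\delta$ induces a field automorphism of order $p$. The group $\Gamma=\langle\delta,\tau\rangle\le\Aut(S)$ is elementary abelian, and $\hat S\rtimes\Gamma$ contains all automorphisms of order $p$ modulo $\hat S$. Thus $P\le\hat S\Gamma$.

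The elements $n_\alpha=x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$, for $\alpha$ simple, generate the Tits group $V\le\NB_{\mathcal G}(T)$. Here $V\cap T$ is a $2$-group and $V/(V\cap T)\cong W$ (see \cite{T}). The $n_\alpha$ are fixed by $\delta$ and permuted by $\tau$. Choose a $\tau$-invariant Sylow $p$-subgroup $B$ of $V$. Then $|B|=|W|_p$, and $\Gamma$ centralizes $B$, because $|B|=3$ in type $D_4$. Also $B\le S$, because $n_\alpha^4=1$ and $\hat S/S$ is abelian.

Let $D=\{t\in T:t^{p^a}=1\}\le\hat S$. If $d_1,\dots,d_\ell$ are the degrees of $W$, the order formula and \eqref{lte} give
\[|\hat S|_p=\prod_{i=1}^{\ell}\bigl((\eps q)^{d_i}-1\bigr)_p=p^{a\ell}|W|_p=|D||B|.\]
So $D\rtimes(B\times\Gamma)$ is a Sylow $p$-subgroup of $\hat S\Gamma$. Replacing $G$ by a conjugate, we may assume that it contains $P$. Let $A=D\cap S$. As $|D:A|\le|\hat S:S|_p\le p^a<|D|$, we have $A\ne1$. Now
\[Q=A\rtimes B\quad\text{and}\quad P=Q\langle t\gamma\rangle\quad\text{for some }t\in D,\ \gamma\in\Gamma.\]

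\smallskip
\textbf{Step 2:} \emph{$S=\PSL^\eps(p,q)$ and $t\notin A$.}
Since $[t,B]\le D\cap S=A$, the element $t\gamma$ centralizes $Q/A\cong B$. Hence $p^2=|P:P'|\ge p|B:B'|$, which forces $|W|_p=|B|=p$. This excludes type $E_6$, where $|W|_3=81$, and it gives $n=p$ in type $A$. If $t\in A$, then $P=A\rtimes(B\times\langle\gamma\rangle)$ and
\[|P:P'|=p^2|A:[A,P]|>p^2.\]
So $t\notin A$. This excludes type $D_4$, where $|\hat S:S|$ divides $4$.

\smallskip
\textbf{Step 3:} \emph{The element $x$.}
Now $\mathcal G=\PGL_p$ and $T$ is the diagonal torus. The map $\delta$ raises matrix entries to the power $q_0$, followed by inverse transposition if $\eps=-1$. We may take $B=\langle\sigma\rangle$, where $\sigma$ is the matrix that permutes the standard basis by $e_i\mapsto e_{i+1}$, with indices modulo $p$. We have $|D:A|=p$ and $D\Gamma/A\cong C_p\times C_p$. So, changing the generator of $P$ modulo $Q$, we may assume that $\gamma\in\{1,\delta\}$ and $t=\diag(\zeta,1,\dots,1)$ with $\zeta$ of order $p^a$. Put
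\[x=t\sigma\gamma\in P.\]

The element $x$ acts naturally on $L=\SL^\eps(p,q)$, and $S=L/\ZB(L)$. The map $y\mapsto y^{-1}x(y)$ is a homomorphism from the preimage of $\CB_S(x)$ in $L$ to $\ZB(L)$, with kernel $\CB_L(x)$. Hence $|\CB_S(x)|$ divides $|\CB_L(x)|$, and it suffices to show that $|\CB_L(x)|_p\le p$. We claim that, in a suitable basis, all elements $y\in\CB_L(x)$ have the form
\begin{equation}\label{form}
y=\diag(\lambda,\lambda^k,\dots,\lambda^{k^{p-1}}),
\end{equation}
where $k=\eps q$ if $\gamma=1$, and $k=m$ if $\gamma=\delta$.

If $\gamma=1$, then the matrix $t\sigma$ has characteristic polynomial $X^p-\zeta$. A root $\xi$ has order $p^{a+1}$, so $\xi,\xi^k,\dots,\xi^{k^{p-1}}$ are the $p$ distinct roots. Thus $y$ is diagonal in a corresponding eigenbasis of $t\sigma$. Since $t\sigma$ and $y$ are fixed by $\delta^p$, the $k$-th power map permutes their pairs of simultaneous eigenvalues. This gives \eqref{form}.

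If $\gamma=\delta$, then $x^p$ acts on $L$ as conjugation by
\[t\sigma\cdot t^m\sigma\cdots t^{m^{p-1}}\sigma=\diag(\zeta,\zeta^m,\dots,\zeta^{m^{p-1}}).\]
These entries are distinct, because $m$ has order $p$ modulo $p^a$. So $y$ is diagonal, and $y=x(y)=\sigma y^m\sigma^{-1}$ gives \eqref{form}.

In both cases, $\det y=1$ means that $\lambda^{(k^p-1)/(k-1)}=1$. Therefore $|\CB_L(x)|$ divides $(k^p-1)/(k-1)$, whose $p$-part is $p$ by \eqref{lte}.
\end{proof}

In the next proof, the cases where $P\cap N$ is abelian or $N$ is not simple follow \cite[Section~3]{NS}.

\begin{proof}[Proof of Theorem C]
If $x\in P$ and $|\CB_G(x)|_p=p^2$, then $|P:P'|=p^2$ by Lemma~\ref{pgroups}(i). Conversely, let $|P:P'|=p^2$. By the same lemma, it is enough to find $x\in P$ with $|\CB_G(x)|_p\le p^2$. By Corollary~\ref{abelian}, we may assume that $Q=P\cap N$ is non-abelian.

Let $p=2$. Then $|P|\ge16$, and $P$ has a cyclic subgroup $C$ of index $2$ by Lemma~\ref{classical}(iii). By Lemma~\ref{pgroups}(ii), the elements of $P\setminus C$ have centralizers of order $4$ in $P$, so they have order at most $4$. The elements of $C$ of order at most $4$ lie in $\Phi(P)\le Q$. Choose $x\in P\setminus(C\cup Q)$. Every $G$-conjugate of $x$ in $P$ lies outside $Q$, and hence outside $C$. Thus $|\CB_G(x)|_2=4$.

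Let $p>2$. By Lemma~\ref{lie}, it remains to rule out that $N$ has $n>1$ simple factors. In that case $M=Q/\Phi(Q)=M_1\oplus\dots\oplus M_n$ with $\dim M_i\ge2$. An element $x\in P\setminus Q$ permutes the $M_i$, and $x^p$ acts trivially on $M$. If $x$ moves some $M_i$, then $v\mapsto v+v^x+\dots+v^{x^{p-1}}$ embeds $M_i$ in $\CB_M(x)$. Otherwise $x$ fixes a non-zero vector in each $M_i$. Either way $|\CB_M(x)|\ge p^2$. Lemma~\ref{pgroups}(ii), applied to $P/\Phi(Q)$, gives $|P:P'|\ge p^3$, a contradiction.
\end{proof}

\section{Proof of Theorem A}

\begin{proof}[Proof of Theorem A]
We use induction on $|G|$, and we may assume that $|P|\ge p^3$.

\smallskip
\textbf{Case 1:} \emph{$|G:N|_p\ge p^2$ for some minimal normal subgroup $N$.}
Then $|P:P'(P\cap N)|\ge p^2$ by Lemma~\ref{pgroups}(i). So equality holds, and $P\cap N\le P'$. By induction applied to $G/N$, we have $|\tP:\tP'(\tP\cap\tN)|=p^2$. It remains to see that $\tP\cap\tN\le\tP'$. By Tate's theorem and minimality, $N$ is a $p'$-group or a $p$-group. In the first case there is nothing to prove, and in the second case Lemma~\ref{degree} applies.

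\smallskip
\textbf{Case 2:} \emph{$|G:N|_p\le p$ for every minimal normal subgroup $N$.}
If there were two of them, say $N$ and $M$, then $G$ would embed in $G/N\times G/M$, and $|P|\le p^2$. So $N$ is unique, and the same holds for $\tN$. By Theorem~\ref{KS}(i), $N\cong\tN$. If $P\le N$, it follows that $P\cong\tP$. So let $|G:N|_p=p$.

Suppose that $N$ is non-abelian simple and $\Out(N)$ has cyclic Sylow $p$-subgroups. Both $G$ and $\tG$ embed in $\Aut(N)$, and all subgroups of order $p$ of $\Out(N)$ are conjugate. Hence $PN\cong\tP\tN$, and again $P\cong\tP$. In all other cases Theorem~C applies to both $G$ and $\tG$, and its criterion depends only on the character table.
\end{proof}

\section{Detecting the Center}

We first give two more tests on the character table. The first one takes the place of \cite[Lemma~7.1]{NS}, and needs no extendibility of characters.

\begin{lem}\label{testab}
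Let $R$ be a normal $p$-subgroup of $G$ with $|G:R\CB_G(R)|_p\le p$. Then $R$ is abelian if and only if none of the integers $\chi(1)^2/[\chi_R,\chi_R]$, for $\chi\in\Irr(G)$, is divisible by $p^2$.
\end{lem}

\begin{proof}
Let $\chi$ lie over $\psi\in\Irr(R)$, and let $t$ be the length of the $G$-orbit of $\psi$. Clifford's theorem gives $\chi(1)^2/[\chi_R,\chi_R]=t\psi(1)^2$. Since $t$ divides $|G:R\CB_G(R)|$, this number is divisible by $p^2$ exactly when $\psi(1)>1$.
\end{proof}

\begin{lem}\label{testlift}
Let $N\unlhd G$. Then $P=(P\cap N)\ZB(P)$ if and only if $G/N$ has abelian Sylow $p$-subgroups and every $p$-element of $G/N$ is the image of a $p$-element $x\in G$ with $|\CB_G(x)|_p=|P|$.
\end{lem}

\begin{proof}
Use bars for images in $G/N$. The equality says that $\overline P=\overline{\ZB(P)}$, so the conditions are necessary. Assume that they hold, and let $u\in\overline P$. Then $u$ is conjugate in $\overline G$ to an element of $\overline{\ZB(P)}$. By Burnside's fusion lemma, the conjugation can be done in $\NB_{\overline G}(\overline P)=\overline{\NB_G(P)}$. This group normalizes $\overline{\ZB(P)}$, so $u\in\overline{\ZB(P)}$.
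\end{proof}

The following is a coarse form of \cite[Theorem~7.5]{NS}. It is all that we need, and it does not require us to know which components occur.

\begin{thm}\label{three}
Suppose that $\OB_{p'}(G)=1$ and $|P:\ZB(P)|=p^2$. Let $R=\OB_p(G)$, and let $E$ be the product of the non-abelian minimal normal subgroups of $G$. Then one of the following holds:
\begin{enumerate}[\upshape(a)]
\item $P'\unlhd G$.
\item $P=(P\cap N)\ZB(P)$ for some non-abelian simple $N\unlhd G$.
\item $N=R\times E$ has abelian Sylow $p$-subgroups and $|G:N|_p=p$.
\end{enumerate}
\end{thm}

\begin{proof}
We use Lemma~\ref{pgroups}(iii) throughout. If $R$ is non-abelian, then $P'=R'\unlhd G$. So let $R$ be abelian.

Let $C$ be a component of $G$, and consider its Sylow $p$-subgroup $U=P\cap C$. Since $\OB_{p'}(G)=1$, the center $\ZB(C)$ is a $p$-group, and so $\ZB(C)\le U'$ by Lemma~\ref{classical}(ii). Suppose that $U$ is non-abelian. Every other component meets $P$ inside $\CB_P(U)=\ZB(P)$, so it has abelian Sylow $p$-subgroups. Therefore $C\unlhd G$. If $\ZB(C)\ne1$, then $P'=\ZB(C)\unlhd G$. If $\ZB(C)=1$, then (b) holds with $N=C$.

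We may now assume that all components have abelian Sylow $p$-subgroups, and hence are simple. Then $N=R\times E$ is the generalized Fitting subgroup $\FB^*(G)$, so $\CB_G(N)\le N$. Moreover, $Q=P\cap N$ is abelian. We claim that $\CB_P(Q)=Q$. Let $x\in\CB_P(Q)$ and $L=N\langle x\rangle$. The Sylow $p$-subgroup $Q\langle x\rangle$ of $L$ is abelian. Also, $L$ is generated by $p$-elements, and $\OB_{p'}(L)\le\OB_{p'}(N)=1$. By Theorem~\ref{KS}(iii), $L=\ZB(L)\times L'$ with $L'$ perfect. Now $\ZB(L)\le\CB_G(N)\le N$, and $L'\le N$ as $L/N$ is cyclic. So $x\in N$, which proves the claim. It follows that $\ZB(P)<Q<P$, and we obtain (c).
\end{proof}

\begin{proof}[Proof of Theorem B]
Passing to $G/\OB_{p'}(G)$ and $\tG/\OB_{p'}(\tG)$, we may assume that $\OB_{p'}(G)=1$. We go through the cases of Theorem~\ref{three}.

(a) Put $N=P'$, a normal subgroup of order $p$. By Theorem~\ref{KS}(ii) applied to $G/N$, we have $\tP'\le\tN$. By Lemmas~\ref{degree} and~\ref{pgroups}(iv), $d(\tP,\tN)=d(P,N)=p$. So $\tP$ has an irreducible character of degree $p$. Hence $|\tP'|=p$, and $|\tP:\ZB(\tP)|=p^2$ by Lemma~\ref{pgroups}(iv).

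(b) Put $Q=P\cap N$ and $\widetilde Q=\tP\cap\tN$. By Lemma~\ref{testlift} and Theorem~\ref{KS}(ii), we have $\tP=\widetilde Q\ZB(\tP)$. By Theorem~\ref{KS}(i), $Q\cong\widetilde Q$. Therefore
\[|\tP:\ZB(\tP)|=|\widetilde Q:\ZB(\widetilde Q)|=|Q:\ZB(Q)|=|P:\ZB(P)|=p^2.\]

(c) Here $\tN=\widetilde R\times\widetilde E$ and $|\tG:\tN|_p=p$. We have $\widetilde E\cong E$ by Theorem~\ref{KS}(i), and $\widetilde R$ is abelian by Lemma~\ref{testab}. So Corollary~\ref{abelian} applies to both $G$ and $\tG$, and it gives $|\tP'|=|P'|=p$. Since $\tP\cap\tN$ is abelian of index $p$ in $\tP$, Lemma~\ref{pgroups}(ii) yields $|\tP:\ZB(\tP)|=p^2$.
\end{proof}

\end{document}
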